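\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Exponential decay of spectral gaps]
{Exponential decay of spectral gaps and meromorphic continuation
of periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact exponential decay rate of the spectral gaps and
deviations of a Schr\"odinger operator with a periodic
$H^{-1}$--potential. For regular exponential weights we describe
all potentials whose gaps and deviations lie in the corresponding
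weighted space.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine what an exponential decay
of spectral gaps says about the potential of the operator
\begin{equation}
\label{1.1}
L(v)y=-y''+v(x)y,\qquad
v=\sum_{n\in\Z}V(n)e^{2inx}\in H^{-1}_{loc}(\R).
\end{equation}
The potential is complex--valued. The operator and the boundary
conditions on $[0,\pi]$ are understood in terms of
quasi--derivatives, as in A.~Savchuk and A.~Shkalikov \cite{SS}.

P.~Djakov and B.~Mityagin \cite{DM07} showed that for large $n$ the
disc $|\lambda-n^2|<n/4$ contains two periodic ($n$ even) or
antiperiodic ($n$ odd) eigenvalues $\lambda_n^\pm$ and one Dirichlet
eigenvalue $\mu_n$. Put
$$
\Delta_n=\Delta_n(v)=|\lambda_n^+-\lambda_n^-|+|\lambda_n^+-\mu_n|.
$$
If $v$ is real, then $\gamma_n\le\Delta_n\le2\gamma_n$, where
$\gamma_n$ is the length of the $n$--th spectral gap.

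By a \emph{weight} we mean an even function $\omega:\Z\to[1,\infty)$
such that $\omega(j+l)\le\omega(j)\omega(l)$. Its \emph{type} is
$h=\lim_{n\to\infty}(\log\omega(n))/2n$. We set
$\Omega(n)=\omega(n)/\max(1,|n|)$ and
$$
\ell^2(\Omega)=\Big\{(x_n):\ \sum|x_n|^2\Omega(n)^2<\infty\Big\},
\qquad H(\Omega)=\{v:\ (V(n))\in\ell^2(\Omega)\}.
$$
In the case $\omega(n)=e^{2h|n|}$ we write $\Omega_h$ for $\Omega$.

For real potentials, the link between smoothness and gaps goes back
to H.~Hochstadt \cite{Ho} and to V.~Marchenko and I.~Ostrovskii
\cite{MO}. E.~Trubowitz \cite{Tr} proved that analyticity is
equivalent to exponential decay of $\gamma_n$, and V.~Tkachenko
\cite{Tk} treated complex analytic potentials. General weights were
studied for $v\in L^2$ by T.~Kappeler and B.~Mityagin \cite{KM},
P.~Djakov and B.~Mityagin \cite{DM06} and J.~P\"oschel \cite{Po}.
The strongest result known to us was announced in
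\cite[Section~6]{DM07} and proved in \cite{DM09} (see also the survey
\cite{DM20}). It has three parts:

(A) $v\in H(\Omega)$ implies $(\Delta_n)\in\ell^2(\Omega)$;

(B) the converse holds if $(\log\omega(n))/n$ decreases to $0$;

(C) if $h>0$, then $(\Delta_n)\in\ell^2(\Omega)$ implies
$v\in H(e^{\varepsilon|n|})$ for some $\varepsilon>0$.

The number $\varepsilon$ in (C) is unspecified. It has no lower bound
in terms of $\omega$ alone, because finite--gap potentials may have
poles as close to $\R$ as we like. We show that poles are the only
reason for this loss.

Let $S_h=\{z:|\im z|<h\}$. Let $h(v)\in[0,\infty]$ be the supremum of
those $h$ for which all solutions of $-y''+vy=\lambda y$, for all
$\lambda\in\C$, continue meromorphically to $S_h$; if there is no such
$h>0$, put $h(v)=0$. We prove that for every potential (\ref{1.1})
\begin{equation}
\label{1.2}
\limsup_{n\to\infty}\Delta_n^{1/n}=e^{-2h(v)}.
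\end{equation}
In particular, $\Delta_n$ decays faster than every exponential if and
only if all solutions are meromorphic in $\C$. This is a counterpart,
for one period, of the theorem of F.~Gesztesy and R.~Weikard \cite{GW}
that an elliptic potential is finite--gap if and only if all solutions
are meromorphic.

Formula (\ref{1.2}) does not distinguish weights of the same type. Our
main result, Theorem~\ref{thmC}, does. It says that
$(\Delta_n)\in\ell^2(\Omega)$ if and only if, after finitely many
Darboux transformations, the potential takes the form
$$
w(z)+\sum_{j=1}^J\frac{\nu_j(\nu_j+1)}{\sin^2(z-z_j)},
\qquad w\in H(\Omega),\quad z_j\in S_h\setminus\R,
$$
with trivial monodromy at the points $z_j$. The weight is the same on
both sides. This theorem assumes the regularity condition (\ref{reg})
on $\omega$, which holds, for example, for
$(1+|n|)^se^{2h|n|+c|n|^\theta}$ with $s,c\ge0$, $0<\theta<1$.

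Section 2 collects the known facts that we need. In Section 3 we
characterize $H(\Omega)$ for an arbitrary weight
(Theorem~\ref{thmA}); in particular, the monotonicity in (B) is
removed. The argument refines the device of modified weights used in
\cite{DM06,Po}.

In Section 4 we compare monodromy matrices along different horizontal
lines, which gives one inequality in (\ref{1.2}).

Sections 5 and 6 are the main part of the paper. In Section 5 we
recover the solutions from a linear Fredholm equation and prove
(\ref{1.2}) (Theorem~\ref{thmB}). The space of functions used there is
modelled on the one of G.~Segal and G.~Wilson \cite{SW}. Related
Toeplitz operators built from Weyl functions appear in S.~Kotani
\cite{Ko}, and a Riemann--Hilbert problem for infinite--gap operators
in K.~McLaughlin and P.~Nabelek \cite{MN}. The point here is that the
coefficients of the equation are controlled by $\Delta_n/n$, so it
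stays Fredholm in a closed complex strip. In Section 6 we remove the
singularities from the boundary of that strip and prove
Theorem~\ref{thmC}. Section 7 contains corollaries and comments.

\section{Preliminary results}

1. We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for all large $n$, with
$C$ independent of $n$. We write $a_n\asymp b_n$ if this holds in both
directions.

By Fekete's lemma a weight of type $h$ satisfies
$\omega(n)\ge e^{2h|n|}$, so $H(\Omega)\subset H(\Omega_h)$. We may
always assume $\omega(0)=1$. The weight is called \emph{regular} if for
every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\begin{equation}
\label{reg}
\omega(n+l)\ge c_\varepsilon e^{(2h-\varepsilon)l}\omega(n),
\qquad n,l\ge0 .
\end{equation}
This holds if $\omega(n+1)/\omega(n)$ converges, and also if
$\omega(n)e^{-2h|n|}$ is itself a weight.\vspace{2mm}

2. For $|\zeta|\le n/4$ put
\begin{equation}
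\label{beta}
\beta_n^+(v;\zeta)=V(n)+\sum_{p\ge1}\ \sum_{l_1,\dots,l_p\ne0,n}
\frac{V(n-l_1)V(l_1-l_2)\cdots V(l_p)}
{\prod_{i=1}^p\big(4l_i(n-l_i)+\zeta\big)},
\end{equation}
where $V(0)$ is replaced by $0$. Define $\beta_n^-(v;\zeta)$ by the
same series with $V(-j)$ in place of $V(j)$. For large $n$ both series
converge absolutely (see Lemma~\ref{lem3}). Let
$$
\zeta_n^*(v)=\tfrac12(\lambda_n^++\lambda_n^-)-n^2-V(0),\qquad
\beta_n^\pm(v)=\beta_n^\pm(v;\zeta_n^*(v)).
$$
The next statement is proved in \cite[Theorem~37]{DM09}; it is recorded
in this form in \cite[Section~2]{DM13}.

\begin{Proposition}
\label{propDM}
For every potential (\ref{1.1}) we have $|\zeta_n^*(v)|\le n/4$ for
large $n$, and $\Delta_n(v)\asymp|\beta_n^+(v)|+|\beta_n^-(v)|$.
\end{Proposition}

It is clear from (\ref{beta}) that
\begin{equation}
\label{shift}
\tilde V(j)=e^{-2jt}V(j)\ \ \forall j\quad\Longrightarrow\quad
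\beta_n^\pm(\tilde v;\zeta)=e^{\mp2nt}\beta_n^\pm(v;\zeta).
\end{equation}

3. Suppose $h(v)>0$. Near each real point some solution is holomorphic
and does not vanish. Hence $v=\lambda+y''/y$ is analytic on $\R$ and
meromorphic in $S_{h(v)}$. Its poles are described by the following
result of J.~Duistermaat and F.~Gr\"unbaum
\cite[Proposition~3.3]{DG}, combined with Fuchs' criterion for regular
singular points.

\begin{Proposition}
\label{propDG}
Let $u$ be meromorphic in $S_h$. All solutions of $-y''+uy=\lambda y$,
for all $\lambda$, are meromorphic in $S_h$ if and only if at every
pole $z_0$ there is an integer $\nu\ge1$ such that
\begin{equation}
\label{DG}
u=\frac{\nu(\nu+1)}{(z-z_0)^2}+\sum_{j\ge0}c_j(z-z_0)^j,
\qquad c_1=c_3=\dots=c_{2\nu-1}=0 .
\end{equation}
\end{Proposition}

For a weight of type $h>0$, let $\mathcal P(\Omega)$ be the set of
functions
\begin{equation}
\label{P}
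u(z)=w(z)+\sum_{j=1}^J\frac{\nu_j(\nu_j+1)}{\sin^2(z-z_j)},
\qquad w\in H(\Omega),\quad J\ge0,
\end{equation}
where the points $z_j\in S_h\setminus\R$ are distinct modulo $\pi$ and
(\ref{DG}) holds at each $z_j$ with $\nu=\nu_j$. Note that $w$ is
holomorphic in $S_h$.\vspace{2mm}

4. Let $v$ be smooth, and let $\varphi$ be a Floquet solution of
$-\varphi''+v\varphi=\lambda_0\varphi$ with no real zeros. Then
$\chi=\varphi'/\varphi$ is periodic. The passage from $v$ to
$\tilde v=v-2\chi'$ will be called a \emph{Darboux transformation}. If
$-y''+vy=\lambda y$, then $\tilde y=y'-\chi y$ satisfies
\begin{equation}
\label{Darb}
\tilde y'=(\lambda_0-\lambda)y-\chi\tilde y,\qquad
-\tilde y''+\tilde v\tilde y=\lambda\tilde y .
\end{equation}
The inverse passage is the Darboux transformation defined by
$1/\varphi$.

\section{Weights of arbitrary type}

In this section $\sigma:\Z\to[1,\infty)$ is sub--multiplicative but not
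necessarily even. Put $r(j)=|V(j)|\sigma(j)/|j|$, $r(0)=0$, and
$$
\theta_N(r)^2=\sum_jr(j)^2\min(1,|j|/N).
$$
If $r\in\ell^2$, then $\theta_N(r)\to0$ as $N\to\infty$.

\begin{Lemma}
\label{lem3}
There are absolute constants $c_0,C_0>0$ such that, if
$\theta_N(r)\le c_0$ and $|\zeta_n|\le n/4$, then
$$
\Big(\sum_\pm\sum_{n>N}|\beta_n^\pm(v;\zeta_n)-V(\pm n)|^2
\frac{\sigma(\pm n)^2}{n^2}\Big)^{1/2}\le C_0\,\theta_N(r)^2 .
$$
\end{Lemma}

\begin{proof}
By symmetry it is enough to consider $\beta_n^+$. For $l\ne0,n$ put
$d_l=|l(n-l)|$; then $|4l(n-l)+\zeta_n|\ge d_l$. Let
$$
T_{ll'}=\frac{|l-l'|\,r(l-l')}{\sqrt{d_ld_{l'}}},\qquad
a_l=\frac{|l|\,r(l)}{\sqrt{d_l}},\qquad a^*_l=a_{n-l}.
$$
Since $\sigma$ is sub--multiplicative, (\ref{beta}) gives
$\sigma(n)|\beta_n^+-V(n)|\le\sum_{p\ge1}(T^{p-1}a,a^*)$.

From $n/d_l\le1/|l|+1/|n-l|$ and the Cauchy inequality we get
$\sum_lj^2/(d_ld_{l+j})\le Cj^2/n^2$. If $|j|>4n$, then one of
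$d_l,d_{l+j}$ is at least $j^2/8$, so the same sum is at most
$16\sum_l1/d_l\le C$. Thus $\|T\|_{HS}\le C\theta_N(r)\le1/2$ for $n>N$,
if $c_0$ is small. It follows that
$$
\frac{\sigma(n)}{n}|\beta_n^+-V(n)|\le\frac{2\|a\|^2}{n}
=2\sum_{l\ne0,n}r(l)^2\frac{|l|}{n|n-l|}.
$$
The last fraction is at most $1/n+1/|n-l|$, and it is at most
$2|l|/n^2$ if $|l|\le N/2$. So its $\ell^2$--norm over $n>N$, $n\ne l$,
is at most $C\min(1,|l|/N)$. Minkowski's inequality completes the
proof.
\end{proof}

\begin{Proposition}
\label{prop4}
Suppose that $h\ge0$, $\sigma(n)\ge e^{2h|n|}$, and
$(\log\sigma(n))/|n|\to2h$ as $n\to\pm\infty$. Let $v\in H(\Omega_h)$
and $|\zeta_n|\le n/4$. Then $r\in\ell^2$ if and only if, for large $N$,
\begin{equation}
\label{3.1}
\sum_\pm\sum_{n>N}|\beta_n^\pm(v;\zeta_n)|^2\sigma(\pm n)^2/n^2<\infty .
\end{equation}
\end{Proposition}

\begin{proof}
If $r\in\ell^2$, then (\ref{3.1}) follows from Lemma~\ref{lem3}.

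Assume (\ref{3.1}). We may take $\sigma(0)=1$. Fix $\eta>0$ with
$5\eta\le c_0$ and $25C_0\eta\le1$. Let $r^0\in\ell^2$ be the sequence
$r$ built with $e^{2h|n|}$ in place of $\sigma$. Choose $N$ so that
$\theta_N(r^0)\le\eta$ and the sum (\ref{3.1}) is at most $\eta^2$. Then
choose $\varepsilon>0$ with $e^{\varepsilon N}\le2$, and set
$$
\tilde\sigma(n)=\inf_{j\in\Z}\sigma(j)e^{(2h+\varepsilon)|n-j|},\qquad
\sigma_t(n)=\min\big(\tilde\sigma(n),\,te^{2h|n|}\big),\quad t\ge1.
$$
The function $\tilde\sigma$ is sub--multiplicative, and
$$
e^{2h|n|}\le\tilde\sigma(n)\le
\min\big(\sigma(n),e^{(2h+\varepsilon)|n|}\big).
$$
Moreover $\sigma\le C_\varepsilon\tilde\sigma$, because
$\sigma(n)\le\sigma(j)\sigma(n-j)\le
C_\varepsilon\sigma(j)e^{(2h+\varepsilon)|n-j|}$. Each $\sigma_t$ is
sub--multiplicative too. Indeed, if $\sigma_t(j)=te^{2h|j|}$, then
$\sigma_t(j+l)\le\sigma_t(j)e^{2h|l|}\le\sigma_t(j)\sigma_t(l)$; and if
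neither factor is of this form, we use $\tilde\sigma$.

Let $r_t$ be the sequence built with $\sigma_t$, and let
$F(t)^2=\sum_{|j|>N}r_t(j)^2$. The function $F$ is finite and
continuous, and $F(1)\le\eta$. By the choice of $\varepsilon$ we have
$\theta_N(r_t)\le2\eta+F(t)$. If $F(t)\le3\eta$, then Lemma~\ref{lem3}
applies to $\sigma_t\le\sigma$ and gives
$F(t)\le\eta+25C_0\eta^2\le2\eta$. By continuity, $F(t)\le2\eta$ for all
$t$. Letting $t\to\infty$ and using
$\sigma\le C_\varepsilon\tilde\sigma$, we get $r\in\ell^2$.
\end{proof}

Propositions \ref{propDM} and \ref{prop4} give the following.

\begin{Theorem}
\label{thmA}
Let $\omega$ be any weight, and let $h$ be its type. Then
$$
v\in H(\Omega)\iff
(\Delta_n)\in\ell^2(\Omega)\ \text{ and }\ v\in H(\Omega_h).
$$
If $h=0$, the last condition holds for every potential (\ref{1.1}), so
$v\in H(\Omega)$ if and only if $(\Delta_n)\in\ell^2(\Omega)$.
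\end{Theorem}

\section{Monodromy matrices along horizontal lines}

In this section $v$ is smooth and $\lambda=k^2$. Let $M(k)$ be the
matrix which takes the value of $(y,y'/k)$ at $0$ to its value at $\pi$,
for all solutions $y$. Let $M^0=M-\frac12\tr M$ be its traceless part.
By the classical asymptotics of solutions (see \cite{Mar}), for
$|k-n|\le1/2$ we have
\begin{equation}
\label{4.1}
(-1)^nM^0(k)=\begin{pmatrix}p&q+s\\q-s&-p\end{pmatrix},
\end{equation}
where
\begin{equation}
\label{4.2}
s=\sin\pi(k-n)+O(1/n),\qquad p,q=O(1/n).
\end{equation}
We set $\rho_n=\rho_n(v)=\min_{|k-n|\le1/2}\|M^0(k)\|$.

\begin{Lemma}
\label{lem6}
Let $s,p,q$ be any functions that are holomorphic for $|k-n|\le1/2$ and
satisfy (\ref{4.2}). For large $n$ the function $s$ has exactly one zero
$k_n$ in this disc. Uniformly in the disc,
$$
|s|\asymp|k-k_n|,\qquad |p-p(k_n)|+|q-q(k_n)|\lesssim|k-k_n|/n .
$$
Consequently, $\min(|s|+|p|+|q|)\asymp|p(k_n)|+|q(k_n)|$.
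\end{Lemma}

\begin{proof}
Rouch\'e's theorem gives $k_n=n+O(1/n)$. Now apply the maximum principle
to $s/(k-k_n)$, to its reciprocal, and to the difference quotients of
$p$ and $q$.
\end{proof}

\begin{Lemma}
\label{lem7}
We have $\Delta_n(v)\asymp n\rho_n(v)$. If $\tilde v$ is a real
translate or a Darboux transform of $v$, then
$\Delta_n(\tilde v)\asymp\Delta_n(v)$.
\end{Lemma}

\begin{proof}
Since $\det M=1$, we have $F:=s^2-p^2-q^2=1-(\tr M/2)^2$. The two zeros
of $F$ in the disc are $k^\pm=\sqrt{\lambda_n^\pm}$, and the zero of
$s+q$ is $k^D=\sqrt{\mu_n}$. All three are $n+O(1/n)$. Thus
$\Delta_n\asymp n\delta$, where $\delta=|k^+-k^-|+|k^+-k^D|$.

At each of these three points $|s|\le|p|+|q|$. By Lemma~\ref{lem6},
their distances to $k_n$ are $\lesssim\rho_n$. So $\delta\lesssim\rho_n$.

Conversely, $F=(k-k^+)(k-k^-)G$ with $G$ bounded in the disc. Hence
$|F(k^D)|\lesssim\delta^2$ and $|F'(k^D)|\lesssim\delta$. At $k^D$ we
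have $q=-s$, so
$$
F=-p^2,\qquad F'=2s(s'+q')-2pp',
$$
where $s'+q'=\pi+o(1)$ and $p'=o(1)$. It follows that
$|p|+|s|+|q|\lesssim\delta$ at $k^D$. So $\rho_n\lesssim\delta$.

A real translation conjugates $M(k)$ by a transfer matrix, which is
bounded together with its inverse. By (\ref{Darb}), a Darboux
transformation conjugates $M(k)$ by a matrix
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)+O(1/n)$. In
both cases $\rho_n(\tilde v)\asymp\rho_n(v)$.
\end{proof}

If $v$ is meromorphic in a strip and has no poles on the line $\im z=t$,
we write $v^t(x)=v(x+it)$.

\begin{Proposition}
\label{prop8}
Let $0<b<h(v)$, and let $v$ have no poles on the lines $\im z=\pm b$.
Then
$$
|\beta_n^+(v^{-b})|+|\beta_n^-(v^b)|\asymp e^{2nb}\Delta_n(v).
$$
In particular, $\Delta_n(v)\lesssim ne^{-2nb}$.
\end{Proposition}

\begin{proof}
Choose $b'\in(0,b)$ so that there are no poles with $b'\le|\im z|\le b$.
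Choose a real $x_0$ so that the segment $x_0+i[-b,b]$ contains no pole.
For $|k-n|\le1/2$ there are solutions $f_\pm$, holomorphic in $k$, such
that on this segment
$$
f_\pm=e^{\pm ik(z-x_0)}(1+O(1/n)),\qquad
f_\pm'=\pm ike^{\pm ik(z-x_0)}(1+O(1/n)).
$$
Indeed, we find $Y=f_+e^{-ik(z-x_0)}$ from the Volterra equation
$$
Y(z)=1+\int_{x_0+ib}^z\frac{1-e^{2ik(z'-z)}}{2ik}\,v(z')Y(z')\,dz',
$$
whose kernel is $O(1/n)$. For $f_-$ we start at $x_0-ib$.

All solutions are single--valued in $S_{h(v)}$. Therefore
$y(z)\mapsto y(z+\pi)$ is one linear operator in the space of solutions,
the same for all lines. Let
$\left(\begin{smallmatrix}\xi&\eta_+\\ \eta_-&-\xi\end{smallmatrix}\right)$
be the matrix of its traceless part in the basis $f_+,f_-$.

Let $t\in\{0,\pm b',\pm b\}$. The values of $(f_\pm,f_\pm'/k)$ at
$x_0+it$ are the columns of $G_t\operatorname{diag}(e^{-kt},e^{kt})$,
where
$G_t=\left(\begin{smallmatrix}1&1\\i&-i\end{smallmatrix}\right)+O(1/n)$.
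So the matrix $M^0_t$ of the potential $v^t(x_0+\cdot)$ satisfies
$$
G_t^{-1}M^0_tG_t=
\begin{pmatrix}\xi&\eta_+e^{-2kt}\\ \eta_-e^{2kt}&-\xi\end{pmatrix}.
$$
By (\ref{4.1}), the left side equals
$\operatorname{diag}(i,-i)\sin\pi k+O(1/n)$. We apply Lemma~\ref{lem6}
to its entries. The zero $k_n$ of $\xi$ does not depend on $t$. With
$B_n^\pm=n|\eta_\pm(k_n)|$, Lemma~\ref{lem7} gives
\begin{equation}
\label{4.3}
\Delta_n(v^t)\asymp B_n^+e^{-2nt}+B_n^-e^{2nt},
\qquad t\in\{0,\pm b',\pm b\}.
\end{equation}
Together with Proposition~\ref{propDM}, this proves the upper estimate.

For the lower one, consider those $n$ for which $B_n^-\ge B_n^+$. The
potentials $v^b$ and $v^{b'}$ have the same mean value and the same
$\tr M$, hence the same $\zeta_n^*$. By (\ref{shift}) and (\ref{4.3}),
$$
|\beta_n^+(v^b)|=e^{-2n(b-b')}|\beta_n^+(v^{b'})|
\lesssim e^{-4n(b-b')}B_n^-e^{2nb}.
$$
On the other hand,
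$|\beta_n^+(v^b)|+|\beta_n^-(v^b)|\asymp B_n^-e^{2nb}$. Hence
$$
|\beta_n^-(v^b)|\asymp B_n^-e^{2nb}\asymp e^{2nb}\Delta_n(v).
$$
For the remaining $n$ we use $v^{-b}$ and $v^{-b'}$ in the same way. The
last claim follows from $\Delta_n(v^{\pm b})\le n$.
\end{proof}

\section{Meromorphic continuation of solutions}

1. In the lemmas of this and the next section we assume that
\begin{equation}
\label{5.1}
h>0,\qquad (\Delta_n(v))\in\ell^2(\Omega_h).
\end{equation}
Theorem~\ref{thmA} with power weights shows that $v$ is then smooth.

Let $N$ be large. Consider the discs
$$
D_0=\{|k|<N+\tfrac12\},\qquad D_n=\{|k-n|<\tfrac14\},\quad|n|>N.
$$
Let $\Gamma_n=\partial D_n$, $\Gamma=\bigcup\Gamma_n$ and
$U=\C\setminus\bigcup\overline{D_n}$. We write $f^\sharp(k)=f(-k)$. Put
$\tau_0=1$ and $\tau_n=\rho_{|n|}e^{2h|n|}$ for $|n|>N$. By (\ref{5.1})
and Lemma~\ref{lem7}, $(\tau_n)\in\ell^2$.

Let $y_1(x,\lambda),y_2(x,\lambda)$ be the solutions with Cauchy data
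$(1,0)$ and $(0,1)$ at $x=0$.

\begin{Lemma}
\label{lem9}
If $N$ is large enough, the following holds.

(a) There is a function $m(k)=ik+O(1/k)$, holomorphic near
$\overline U$, such that $\psi=y_1(x,k^2)+m(k)y_2(x,k^2)$ is a Floquet
solution. Locally uniformly in $x\in\R$,
$$
\psi=e^{ikx}(1+O(1/k)),\qquad \psi'=(ik+O(1/k))\psi .
$$

(b) There are functions $m_n$, holomorphic near $\overline{D_n}$, such
that $m_0(k)=ik$ and $m_n-m_{-n}^\sharp$ has no zeros in
$\overline{D_n}$ for $n\ne0$. The function $\epsilon$ on $\Gamma$,
defined by
$$
\epsilon=\frac{m-m_n}{m-m^\sharp}\quad\text{on }\Gamma_n,
$$
satisfies $|\epsilon|\le1/4$ on $\Gamma$ and $|\epsilon|\le C\rho_{|n|}$
on $\Gamma_n$, $n\ne0$.
\end{Lemma}

\begin{proof}
(a) We look for $\psi=\exp(ikx+\int_0^x\phi)$ with a periodic $\phi$.
This leads to the equation $\phi=(\partial_x+2ik)^{-1}(v-\phi^2)$. Work
in the algebra of absolutely convergent Fourier series, with
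$\operatorname{dist}(k,\Z)\ge1/5$. There $(\partial_x+2ik)^{-1}$ has
norm at most $5/2$, and $(\partial_x+2ik)^{-1}v=O(1/k)$ because $v$ is
smooth. For large $|k|$ the contraction principle gives a solution
$\phi=O(1/k)$, holomorphic in $k$. Put $m=ik+\phi(0)$.

(b) Let $k\in\Gamma_n$, $n>N$. The vectors $(1,m(\pm k)/k)$ are
eigenvectors of (\ref{4.1}). So $m(\pm k)/k$ are the roots, close to
$\pm i$, of
$$
(1+q/s)\mu^2+2(p/s)\mu+1-q/s=0 .
$$
Replace $p,q$ by $p-p(k_n)$, $q-q(k_n)$. By Lemma~\ref{lem6} the
coefficients change on $\Gamma_n$ by $O(\rho_n)$. The new coefficients
are holomorphic near $\overline{D_n}$ and differ from $1,0,1$ by
$O(1/n)$. Thus the new equation has holomorphic roots
$\mu^\pm(k)=\pm i+O(1/n)$ there, and
$m(\pm k)/k-\mu^\pm(k)=O(\rho_n)$ on $\Gamma_n$. Put
$m_{\pm n}(\pm k)=k\mu^\pm(k)$. Finally, $\rho_n=O(1/n)$, and
$\epsilon=O(N^{-2})$ on $\Gamma_0$.
\end{proof}

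2. Let $z\in\overline{S_h}$, and let $\ba=(a_1,\dots,a_d)\in U^d$,
$d\ge0$. (In the proof of Theorem~\ref{thmB} only $\ba=\emptyset$ is
needed.) Put $\Pi(k)=\prod_i(k-a_i)$. Let $X(z,\ba)$ be the space of
functions $f$, holomorphic in $U$, such that
\begin{equation}
\label{5.2}
e^{ikz}\,\Pi(k)f(k)=A(k^2)+m(k)B(k^2)
\quad\text{with entire }A,B .
\end{equation}
Such functions are holomorphic near $\overline U$. We measure their
growth by
$$
|f|_j=\max_{|k|=j+1/2}|f(k)|+\|f\|_{L^2(\Gamma_j\cup\Gamma_{-j})},
\qquad j>N,
$$
and set $X^l(z,\ba)=\{f\in X(z,\ba):|f|_j=o(j^l)\}$.

For $f_1,f_2\in X(z,\ba)$ we have
\begin{equation}
\label{5.3}
[f_1,f_2]:=\frac{f_1f_2^\sharp-f_1^\sharp f_2}{m^\sharp-m}
=\frac{A_1B_2-A_2B_1}{\Pi\,\Pi^\sharp}.
\end{equation}
The first fraction is holomorphic in $U$, and the zeros of
$\Pi\,\Pi^\sharp$ lie in $U$. So $[f_1,f_2]$ is an entire function.

Let $\mathcal H_n\subset L^2(\Gamma_n)$ be the closed span of
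$(k-n)^{-j}$, $j\ge1$. Its orthogonal complement is the Hardy space
$H^2(D_n)$. Let $P$ be the orthogonal projection of $L^2(\Gamma)$ onto
$\mathcal H=\bigoplus\mathcal H_n$; we apply it to locally square
integrable functions circle by circle. For $g=(g_n)\in\mathcal H$ put
$\mathcal Sg=\sum_ng_n$, a holomorphic function in $U$.

For $n\ne0$ and $|k-n|\ge1/2$ we have
$$
g_n(k)=\frac{c_n}{k-n}+O\Big(\frac{\|g_n\|}{|k-n|^2}\Big),
\qquad c_n=\frac1{2\pi i}\int_{\Gamma_n}g_n\,dk=O(\|g_n\|).
$$
Also $g_0(k)=O(\|g_0\|/|k|)$ for $|k|\ge N+3/4$. The matrix
$(1/(n-l))_{n\ne l}$ is bounded in $\ell^2$ by Hilbert's inequality.
Hence $\mathcal S:\mathcal H\to L^2(\Gamma)$ is bounded. Moreover,
$P\mathcal Sg=g$ and $|\mathcal Sg|_j\to0$.

For functions on $\Gamma$ define
$$
Rf=\epsilon\,(f-Ef^\sharp),\qquad E=e^{-2ikz}\,\Pi^\sharp/\Pi,
$$
and let $K=K(z,\ba)=PR\mathcal S:\mathcal H\to\mathcal H$. By
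Lemma~\ref{lem9},
\begin{equation}
\label{5.4}
|\epsilon|+|\epsilon E|\le C\rho_{|n|}e^{2|n||\im z|}\le C\tau_n
\quad\text{on }\Gamma_n,\ n\neq0,
\end{equation}
locally uniformly in $(z,\ba)\in\overline{S_h}\times U^d$. Therefore the
operator $K$ (in norm) and the vector $PR1\in\mathcal H$ depend
continuously on $(z,\ba)$, and holomorphically on $z\in S_h$.

\begin{Lemma}
\label{lem10}
The operator $1-K$ is Fredholm of index $0$.
\end{Lemma}

\begin{proof}
Since $EE^\sharp=1$, we have $R^2=(\epsilon+\epsilon^\sharp)R$. So for
$0\le t\le1$ the operator $1-tR$ in $L^2(\Gamma)$ has the inverse
$1+t(1-t\epsilon-t\epsilon^\sharp)^{-1}R$.

The projection $P$ commutes with $f\mapsto f^\sharp$. Modulo compact
operators it commutes with multiplication by continuous functions that
tend to $0$ at infinity. Thus $PR-RP$ is compact, and $P(1-tR)$ is
Fredholm in $\mathcal H$, with regularizer $P(1-tR)^{-1}$.

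On $\Gamma_n$ the difference $\mathcal Sg-g$ is $\sum_{l\ne n}g_l$. This
function is holomorphic and $O(\|g\|)$ in a larger disc, so it depends
compactly on $g$. Since $\tau_n\to0$, the operator $K-PR|_{\mathcal H}$
is compact. Hence $1-tK$ is Fredholm for $0\le t\le1$, and its index is
the same as for $t=0$.
\end{proof}

\begin{Lemma}
\label{lem11}
The functions $f\in X(z,\ba)$ with $\sup_j|f|_j<\infty$ are exactly the
functions $f=c+\mathcal Sg$, where $c\in\C$, $g\in\mathcal H$ and
\begin{equation}
\label{5.5}
(1-K)g=c\,PR1 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $f$ be holomorphic in $U$, with boundary values in $L^2$ on each
circle. Since $m\ne m^\sharp$, we can write
$e^{ikz}\Pi f=\tilde A+m\tilde B$ with unique even functions
$\tilde A,\tilde B$ on $U$. Here
$(m-m^\sharp)\tilde B=e^{ikz}\Pi(f-Ef^\sharp)$. Therefore
\begin{equation}
\label{5.6}
e^{ikz}\,\Pi\,(f-Rf)=\tilde A+m_n\tilde B\quad\text{on }\Gamma_n .
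\end{equation}

Suppose $f\in X(z,\ba)$ and $\sup|f|_j<\infty$. By (\ref{5.6}), $f-Rf$
extends holomorphically to every $D_n$. So $g:=Pf=PRf$, and
$\|g_n\|\le C\tau_n$, that is, $g\in\mathcal H$. The function
$f-\mathcal Sg$ is entire and bounded on the circles $|k|=j+1/2$. Hence
it is a constant $c$, and (\ref{5.5}) holds.

Conversely, let (\ref{5.5}) hold and $f=c+\mathcal Sg$. Then
$P(f-Rf)=0$, so $\tilde A+m_n\tilde B\in H^2(D_n)$ for all $n$. Since
$\tilde A,\tilde B$ are even, also
$\tilde A+m_{-n}^\sharp\tilde B\in H^2(D_n)$. Thus
$(m_n-m_{-n}^\sharp)\tilde B\in H^2(D_n)$. For $n\ne0$ the first factor
has no zeros. For $n=0$ the product is the odd function $2ik\tilde B$,
whose extension vanishes at $0$. In both cases
$\tilde A,\tilde B\in H^2(D_n)$. So $\tilde A$ and $\tilde B$ extend to
even entire functions, which gives (\ref{5.2}).
\end{proof}

We call the pair $(z,\ba)$ \emph{regular} if $X^0(z,\ba)=\{0\}$. By
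Lemmas \ref{lem10} and \ref{lem11}, the space $X^0$ is always
finite--dimensional, and regularity means that $1-K$ is invertible.
Regular pairs form an open set, and the order of the points in $\ba$
does not matter. For a regular pair there is exactly one
$f=f(z,\ba;k)\in X(z,\ba)$ with $|f-1|_j\to0$, namely
\begin{equation}
\label{5.7}
f=1+\mathcal Sg,\qquad g=(1-K)^{-1}PR1 .
\end{equation}

For real $x$ the pair $(x,\emptyset)$ is regular, and
\begin{equation}
\label{5.8}
f(x,\emptyset;k)=e^{-ikx}\psi(x,k).
\end{equation}
Indeed, $f_1=e^{-ikx}\psi$ and $f_2=e^{-ikx}\psi'$ belong to
$X(x,\emptyset)$, and $[f_1,f_2]=1$. If $f\in X^0$, then the entire
functions $[f,f_1]$ and $[f,f_2]$ tend to $0$ on the circles
$|k|=j+1/2$. So both vanish, and $f=0$.

\begin{Theorem}
\label{thmB}
For every $\pi$--periodic $v\in H^{-1}_{loc}(\R)$,
$$
\limsup_{n\to\infty}\Delta_n(v)^{1/n}=e^{-2h(v)}.
$$
\end{Theorem}

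\begin{proof}
The left side is at most $1$, since $\Delta_n\le n$. If $h(v)>0$, it is
at most $e^{-2h(v)}$ by Proposition~\ref{prop8}, because $b$ may be
taken arbitrarily close to $h(v)$.

Conversely, suppose the left side is less than $e^{-2h}$ for some $h>0$.
Then (\ref{5.1}) holds. The family $1-K(z,\emptyset)$ is holomorphic and
Fredholm in $S_h$, and it is invertible on $\R$. By the analytic
Fredholm theorem \cite{GS}, its inverse is meromorphic in $S_h$. Hence
the vector $g$ in (\ref{5.7}) is meromorphic in $z$.

Fix $\lambda$. The values $A(\lambda)$ and $B(\lambda)$ in (\ref{5.2})
are expressed through $f$ by Cauchy integrals over a large circle
$|k|=j+1/2$. So they are meromorphic functions of $z\in S_h$. By
(\ref{5.8}) they equal $y_1(z,\lambda)$ and $y_2(z,\lambda)$ for real
$z$. Thus $h(v)\ge h$.
\end{proof}

\section{Singularities on the boundary of the strip}

Under (\ref{5.1}) the potential may be singular on the lines
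$\im z=\pm h$. We shall choose $\ba$ so that the pairs $(z,\ba)$ are
regular along these lines.

\begin{Lemma}
\label{lem13}
(a) If $(z,\ba)$ is regular, $\kappa\in U$ and $f(z,\ba;\kappa)\ne0$,
then $(z,(\ba,\kappa))$ is regular.

(b) For every $z\in\overline{S_h}$ there is $\ba$ such that $(z,\ba)$ is
regular.
\end{Lemma}

\begin{proof}
Let $(z,\ba)$ be any pair, and let $e_l=\dim X^l(z,\ba)$, so that
$e_{-1}\le e_0<\infty$. If $e_0>0$, take a nonzero $f_0\in X^0$.
Otherwise take $f_0=f(z,\ba;\cdot)$. Let $f_0(\kappa)\ne0$, and put
$e'_l=\dim X^l(z,(\ba,\kappa))$. Multiplication by $k-\kappa$ shows that
$$
e'_l=\dim\{f\in X^{l+1}(z,\ba):\ f(\kappa)=0\}.
$$
In particular, $e'_{-1}=e_0-1$ if $e_0>0$.

Let $f\in X^1(z,\ba)$ and $f(\kappa)=0$. The entire function $[f_0,f]$
tends to $0$ on the circles $|k|=j+1/2$, so it vanishes. Its value at
$\kappa$ gives $f(-\kappa)=0$. Since $m(\kappa)\ne m(-\kappa)$, both $A$
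and $B$ in (\ref{5.2}) vanish at $\kappa^2$. Thus
$f/(k^2-\kappa^2)\in X^{-1}(z,\ba)$. This proves that $e'_0\le e_{-1}$.

If $e_0=0$, we get $e_0'=0$, which is (a). If $e_0>0$, we get
$e'_0+e'_{-1}<e_0+e_{-1}$. So, starting from $\ba=\emptyset$, we reach a
regular pair in finitely many steps.
\end{proof}

For a regular pair put $\varphi_\ba(z,k)=e^{ikz}f(z,\ba;k)$. If
$z\in S_h$, put also
$$
Q_\ba(z)=\frac1\pi\sum_n\int_{\Gamma_n}g_n\,dk,\qquad v_\ba=Q_\ba',
$$
with $g$ from (\ref{5.7}). From now on primes denote derivatives in $z$.
We say that $\ba$ is \emph{good} for a compact segment $I$ if $(z,\ba)$
is regular for all $z\in I$. This is an open condition on $\ba$.

\begin{Lemma}
\label{lem14}
(a) At regular pairs with $z\in S_h$ we have
$-\varphi_\ba''+v_\ba\varphi_\ba=k^2\varphi_\ba$. On $\R$ we have
$v_\emptyset=v$.

(b) Suppose in addition that $\varphi_\ba(z,\kappa)\ne0$, and let
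$\chi=\varphi_\ba'(z,\kappa)/\varphi_\ba(z,\kappa)$. Then
$$
\varphi_{(\ba,\kappa)}=\frac{\varphi_\ba'-\chi\varphi_\ba}{i(k-\kappa)},
\qquad v_{(\ba,\kappa)}=v_\ba-2\chi'.
$$

(c) Let $\ba$ be good for $I=[x_1,x_2]\pm ih$. For $t<h$ close to $h$ it
is good for $I_t=[x_1,x_2]\pm it$, and the norms $\|Q_\ba\|_{L^2(I_t)}$
stay bounded as $t\to h$.
\end{Lemma}

\begin{proof}
(a) Since $g=PRf$ and $|\im z|<h$, (\ref{5.4}) shows that $\|g_n\|$
decays exponentially, locally uniformly in $z$. Hence
$$
\Big|f-1-\frac{Q_\ba}{2ik}\Big|_j=O(j^{-2}).
$$
By the Cauchy estimates this may be differentiated in $z$. Therefore
$$
\tilde f:=e^{-ikz}\big(\varphi_\ba''+k^2\varphi_\ba-v_\ba\varphi_\ba\big)
=f''+2ikf'-Q_\ba'f
$$
satisfies $|\tilde f|_j=O(1/j)$. Differentiating (\ref{5.2}) in $z$, we
see that $\tilde f\in X(z,\ba)$. So $\tilde f\in X^0=\{0\}$. The
equality $v_\emptyset=v$ now follows from (\ref{5.8}).

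(b) The function $(f'+ikf-\chi f)/(i(k-\kappa))$ is holomorphic in $U$,
belongs to $X(z,(\ba,\kappa))$, and tends to $1$ in the sense of
$|\cdot|_j$. By Lemma~\ref{lem13}(a) it equals $f(z,(\ba,\kappa);k)$.
The second formula follows from (a) and (\ref{Darb}).

(c) By openness and compactness, the pairs near $I$ are regular and
$\|g\|$ is bounded there. We have
$\int_{\Gamma_n}g_n\,dk=\int_{\Gamma_n}Rf\,dk$, and
$Rf=\epsilon+R\mathcal Sg-\epsilon E$. The contribution of $\epsilon$ to
$Q_\ba$ is a constant. That of $R\mathcal Sg$ is bounded, by (\ref{5.4})
and the Cauchy inequality. The integral of $\epsilon E$ over $\Gamma_0$
is bounded as well. What remains is a constant multiple of
$$
\int_{|\xi|=1/4}e^{-2i\xi z}\sum_{|n|>N}
\Big(\epsilon\frac{\Pi^\sharp}{\Pi}\Big)(n+\xi)\,e^{-2inz}\,d\xi .
$$
On $I_t$ the inner sum is a Fourier series whose coefficients are at
most $C\tau_n$. So the claim follows from Parseval's identity and
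Minkowski's inequality.
\end{proof}

\begin{Lemma}
\label{lem15}
Let $\ba$ be good for a compact segment $I$ of one of the lines
$\im z=0,\pm h$. Then for almost every $\kappa\in U$ the function
$\varphi_\ba(\cdot,\kappa)$ has no zeros on $I$.
\end{Lemma}

\begin{proof}
Fix a closed disc $D\subset U$, and write $\varphi=\varphi_\ba$,
$Q=Q_\ba$. First we show that the continuous map
$z\mapsto\varphi(z,\cdot)\in C(D)$ has bounded variation on $I$. If
$I\subset\R$, this map is holomorphic.

Otherwise consider the segments $I_t$ from Lemma~\ref{lem14}(c). There
$\varphi$ is bounded for $k\in D$, and the quasi--derivative
$\varphi^{[1]}=\varphi'-Q\varphi$ satisfies
$$
(\varphi^{[1]})'=-(k^2+Q^2)\varphi-Q\varphi^{[1]}.
$$
Divide $I_t$ into equal parts $I'$, whose number does not depend on $t$,
so that $\int_{I'}|Q|\le1/2$. The oscillation of $\varphi^{[1]}$ on $I'$
is at most $C+\frac12\sup_{I'}|\varphi^{[1]}|$. Its mean value on $I'$
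is bounded, by the definition of $\varphi^{[1]}$. Hence $\varphi^{[1]}$
is bounded, and $|\varphi'|\le C(1+|Q|)$ uniformly in $t$ and $k\in D$.
So the variations on $I_t$ are bounded, and we let $t\to h$. Let
$\Lambda(z)$ be the variation between the left end of $I$ and $z$.

Suppose $\varphi(z_0,\kappa_0)=0$, where $z_0\in I$ and $\kappa_0$ is
interior to $D$. Since $\varphi(z_0,\cdot)\not\equiv0$, this zero has a
finite order $l$. The function $F=\partial_k^{l-1}\varphi$ vanishes at
$(z_0,\kappa_0)$, and $\partial_kF\ne0$ there. Therefore any two zeros
$(z_1,\kappa_1)$, $(z_2,\kappa_2)$ of $F$ in a small neighborhood of
this point satisfy
$$
|\kappa_1-\kappa_2|\le
C\|\varphi(z_1,\cdot)-\varphi(z_2,\cdot)\|_{C(D)}
\le C|\Lambda(z_1)-\Lambda(z_2)| .
$$
So their $\kappa$--coordinates form a Lipschitz image of a subset of
$\R$, which has plane measure zero. For each $l$, countably many such
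neighborhoods cover the zeros of order $l$. Finally, the interiors of
countably many discs $D$ cover $U$.
\end{proof}

\begin{Proposition}
\label{prop16}
If (\ref{5.1}) holds, then finitely many Darboux transformations take
$v$ to a potential $u\in\mathcal P(\Omega_h)$.
\end{Proposition}

\begin{proof}
Lemmas \ref{lem13}(a) and \ref{lem15}, with induction and Fubini's
theorem, give the following.

$(*)$ If $\ba$ is good for $I$, then for almost every
$(\kappa_1,\dots,\kappa_l)\in U^l$ all the tuples
$(\ba,\kappa_1,\dots,\kappa_i)$ are good for $I$, and the functions
$\varphi_{(\ba,\kappa_1,\dots,\kappa_{i-1})}(\cdot,\kappa_i)$ have no
zeros on $I$.

The conditions in $(*)$ are open, so there is no problem of
measurability.

By Lemma~\ref{lem13}(b) and compactness, the two segments
$[0,\pi]\pm ih$ are covered by compact segments $I_1,\dots,I_p$ of the
same lines, such that the set $O_i\subset U^{d_i}$ of tuples good for
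$I_i$ is nonempty and open for some $d_i$. Consider
$$
\mathbf c=(c_1,\dots,c_d)\in O_1\times\dots\times O_p .
$$
Fix $i$. The order of the points does not matter, so we may apply $(*)$
with the $i$--th block of $\mathbf c$ as $\ba$. By Fubini's theorem,
almost every $\mathbf c$ is good for $I_i$. We also apply $(*)$ with
$\ba=\emptyset$ and $I=[0,\pi]$. Thus there is one $\mathbf c$ that is
good for both segments $[0,\pi]\pm ih$, and for which no function
$\varphi_{(c_1,\dots,c_{i-1})}(\cdot,c_i)$ vanishes on $[0,\pi]$.

By (\ref{5.8}), Lemma~\ref{lem14}(b) and induction, these functions are
Floquet solutions with no real zeros. So $u=v_{\mathbf c}|_\R$ is
obtained from $v$ by $d$ Darboux transformations. By Lemma~\ref{lem7}
and Theorem~\ref{thmB}, $h(u)\ge h$.

The pairs $(z,\mathbf c)$ are regular on $\R$. By the analytic Fredholm
theorem they are regular for all $z\in S_h$ outside a discrete set.
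Hence $v_{\mathbf c}$ is the meromorphic continuation of $u$. It is
periodic and has no poles near the segments $[0,\pi]\pm ih$, so it has
finitely many poles modulo $\pi$. By Proposition~\ref{propDG}, $u$ has
the form (\ref{P}) with $w$ holomorphic in $S_h$, and (\ref{DG}) holds.

Let $W(n)$ be the Fourier coefficients of $w$. By Lemma~\ref{lem14}(c),
$w$ has primitives on the segments $[0,\pi]\pm it$ that stay bounded in
$L^2$ as $t\to h$. Therefore $\sum_{n\ne0}|W(n)|^2e^{4|n|t}/n^2$ stays
bounded, that is, $w\in H(\Omega_h)$.
\end{proof}

\begin{Proposition}
\label{prop17}
Let $\omega$ be a regular weight of type $h>0$, and let
$u\in\mathcal P(\Omega_h)$ be written as in (\ref{P}). Then
$(\Delta_n(u))\in\ell^2(\Omega)$ if and only if $w\in H(\Omega)$.
\end{Proposition}

\begin{proof}
For $n\ge0$ put $\omega_*(n)=\omega(n)e^{-2hn}$. For $j\in\Z$ let
$\sigma(j)$ be the larger of $1$ and
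$$
\sup\{\omega_*(n+j)/\omega_*(n):\ n\ge0,\ n+j\ge0\}.
$$
If $n\ge0$ and $n+j+j'\ge0$, then one of $n+j$, $n+j'$ is nonnegative.
It follows that $\sigma$ is sub--multiplicative. For $j\ge0$ we have
$\sigma(j)=\omega_*(j)$. Together with (\ref{reg}), this gives
$(\log\sigma(j))/|j|\to0$ as $j\to\pm\infty$.

Choose $b<h$ larger than all $|\im z_j|$. Let $u^{-h}$ be the boundary
value of $u$ on the line $\im z=-h$. Its Fourier coefficients are
$W(j)e^{2jh}$ plus exponentially small terms that come from the poles.
So $u^{-h}\in H^{-1}_{loc}$, and its coefficients with $j<0$ are
exponentially small. Let $\zeta_n=\zeta_n^*(u^{-b})$. By (\ref{shift}),
$$
\beta_n^\pm(u^{-h};\zeta_n)=e^{\pm2n(h-b)}\beta_n^\pm(u^{-b}).
$$
In particular, $\beta_n^-(u^{-h};\zeta_n)$ is exponentially small.

Now apply Proposition~\ref{prop4}, with type $0$, to $u^{-h}$ and
$\sigma$. The exponentially small terms do not affect convergence, so
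$$
\big(e^{-2nb}\beta_n^+(u^{-b})\big)\in\ell^2(\Omega)\iff
(W(n))_{n>0}\in\ell^2(\Omega).
$$
The same argument on the line $\im z=h$, with $\sigma(-j)$ in place of
$\sigma(j)$, gives
$$
\big(e^{-2nb}\beta_n^-(u^{b})\big)\in\ell^2(\Omega)\iff
(W(-n))_{n>0}\in\ell^2(\Omega).
$$
Since $h(u)\ge h$ by Proposition~\ref{propDG}, the claim follows from
Proposition~\ref{prop8}.
\end{proof}

\begin{Theorem}
\label{thmC}
Let $\omega$ be a regular weight of type $h>0$, and let
$v\in H^{-1}_{loc}(\R)$ be $\pi$--periodic. Then
$(\Delta_n(v))\in\ell^2(\Omega)$ if and only if $v$ is obtained from a
potential $u\in\mathcal P(\Omega)$ by finitely many Darboux
transformations.
\end{Theorem}

\begin{proof}
Let $(\Delta_n(v))\in\ell^2(\Omega)$. Then (\ref{5.1}) holds, and
Proposition~\ref{prop16} gives $u\in\mathcal P(\Omega_h)$. By
Lemma~\ref{lem7}, $\Delta_n(u)\asymp\Delta_n(v)$, so
$u\in\mathcal P(\Omega)$ by Proposition~\ref{prop17}. Reversing the
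transformations, we obtain $v$ from $u$.

Conversely, if $u\in\mathcal P(\Omega)$, then
$(\Delta_n(u))\in\ell^2(\Omega)$ by Proposition~\ref{prop17}. By
Lemma~\ref{lem7} this property is preserved by Darboux transformations.
\end{proof}

\section{Conclusion}

1. Theorem~\ref{thmB} explains the number $\varepsilon$ in (C). If
$(\Delta_n)\in\ell^2(\Omega)$ for a weight of type $h>0$, then $v$ is
meromorphic in the whole strip $S_h$. One may take any
$\varepsilon<2\min(h,b)$, where $b$ is the distance from $\R$ to the
nearest pole in $S_h$ ($b=\infty$ if there is none). With
Proposition~\ref{propDG} we also get the following.

\begin{Corollary}
Let $S_b$, $0<b<\infty$, be the largest strip in which $v$ is
holomorphic. Then $\limsup\Delta_n^{1/n}=e^{-2b}$, unless all
singularities of $v$ on $\partial S_b$ are poles of the form (\ref{DG}).
In that case $\limsup\Delta_n^{1/n}<e^{-2b}$.
\end{Corollary}

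2. For real potentials all our statements hold with $\gamma_n$ in place
of $\Delta_n$, so they involve the spectrum only.

\begin{Corollary}
Real isospectral potentials have the same $h(v)$. In particular, $h(v)$
is conserved by the periodic KdV flow, and a real potential isospectral
to a real entire one is meromorphic in $\C$.
\end{Corollary}

This may be compared with the theorem of T.~Kappeler and J.~P\"oschel
\cite{KP}, by which analytic solutions of KdV stay holomorphic in a
fixed, possibly narrower, strip.\vspace{2mm}

3. Let $\wp$ be the Weierstrass function with periods $\pi$ and $2ih$.
The real potential $v=2\wp(x+ih)$ has $\Delta_n=0$ for $n\ge2$. It is
holomorphic in $S_h$, and $|V(n)|\asymp|n|e^{-2h|n|}$. So it belongs
neither to $H(\Omega)$ nor to $\mathcal P(\Omega)$, for any weight of
type $h$. Hence the Darboux transformations cannot be omitted in
Theorem~\ref{thmC}. Together with Theorem~\ref{thmA}, this also shows
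that the conditions $v\in H(\Omega)$ and $(\Delta_n)\in\ell^2(\Omega)$
are equivalent for all $v$ exactly when $\omega$ has type
$0$.\vspace{2mm}

4. The regularity condition (\ref{reg}) is used only in
Proposition~\ref{prop17}. For a weight of positive type that is not
regular, Theorem~\ref{thmA} still characterizes $H(\Omega)$, and
Proposition~\ref{prop16} still gives a necessary condition for
$(\Delta_n)\in\ell^2(\Omega)$. We do not claim that Theorem~\ref{thmC}
holds for such weights.

\end{document}
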